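\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,cite}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\w}{W^{s,p}_0(\Omega)}
\newcommand{\fpl}{(-\Delta)_p^s\,}
\newcommand{\dd}{{\rm d}}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\Sup}{\mathcal S}
\newcommand{\loc}{{\rm loc}}
\newenvironment{enumroman}{\begin{enumerate}[label=$(\roman*)$,leftmargin=1cm]}{\end{enumerate}}

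\title[Optimal solvability with singular reactions]{Optimal solvability for the fractional $p$-Laplacian\\ with singular reactions on general open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet problem for the fractional $p$-Laplacian with a $(p-1)$-sublinear reaction, which may be arbitrarily singular at zero and unbounded in the space variable. We prove that the Brezis-Oswald condition characterizes the existence of a minimal positive solution on every open set with compact Sobolev embedding. For autonomous reactions it characterizes the existence of a bounded minimal solution on every open set. We then determine exactly the open sets on which the same condition governs solutions of finite energy, with and without a growth bound. For solutions of possibly infinite energy in a smooth bounded domain, the Brezis-Oswald theorem holds with no growth bound iff $ps\le 1$; for autonomous reactions it holds whenever $ps<2$.
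\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

We consider the following Dirichlet problem:
\beq\label{dir}
\begin{cases}
\fpl u = f(x,u) & \text{in $\Omega$} \\
u > 0 & \text{in $\Omega$} \\
u = 0 & \text{in $\Omega^c$.}
\end{cases}
\eeq
Here $\Omega\subseteq\R^N$ ($N\ge 1$) is a nonempty open set, possibly irregular, disconnected or unbounded, $p>1$, $s\in(0,1)$, and $\fpl$ is the fractional $p$-Laplacian, formally given by
\[\fpl u(x) = 2\lim_{\eps\to 0^+}\int_{B^c_\eps(x)}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{N+ps}}\,dy.\]
Let $r=N/(ps)$ if $ps<N$, let $r\in(1,\infty)$ be arbitrary otherwise, and set $\M=L^\infty(\Omega)+L^r(\Omega)$. We make the following assumptions on the reaction:
\begin{itemize}[leftmargin=1cm]
\item[${\bf H}$] $f:\Omega\times(0,\infty)\to\R$ is a Carath\'eodory function such that
\begin{enumerate}
\item\label{h1} $f(\cdot,t)\in L^1_\loc(\Omega)$ for all $t>0$;
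\item\label{h2} $f^+(\cdot,t)\in\M$ for all $t>0$;
\item\label{h3} for a.e.\ $x\in\Omega$ the function $g(x,t)=f(x,t)/t^{p-1}$ is strictly decreasing in $t>0$.
\end{enumerate}
\end{itemize}
We write ${\bf H}_0$ for ${\bf H}$ without (\ref{h2}), and ${\bf H}_\infty$ for ${\bf H}$ with $f(\cdot,t)\in L^\infty(\Omega)$ for all $t>0$.

\begin{remark}
We compare ${\bf H}$ with the usual assumptions.
\begin{itemize}[leftmargin=1cm]
\item[$(a)$] The classical setting is ${\bf H}_\infty$, with $f(x,\cdot)$ continuous up to $t=0$ and the growth bound
\beq\label{gro}
f(x,t)\le c_0(1+t^{p-1}) \quad \text{for a.e.\ $x\in\Omega$ and all $t>0$.}
\eeq
In ${\bf H}$, nothing limits the blow-up of $f$ as $t\to 0^+$.
\item[$(b)$] For a continuous autonomous reaction, ${\bf H}$ and ${\bf H}_\infty$ both reduce to the monotonicity (\ref{h3}).
\item[$(c)$] The exponent $N/(ps)$ cannot be lowered (Remark \ref{har}).
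\end{itemize}
\end{remark}

\begin{example}
Hypotheses ${\bf H}$ are satisfied by
\[e^{1/t}+\lambda t^{p-1}-t^{q-1}, \qquad \frac{2+\sin(\log t)}{t^{\gamma}}, \qquad \frac{b(x)}{t^{\gamma}}+a(x)t^{p-1},\]
where $\lambda\in\R$, $q>p$, $\gamma>0$, $\gamma\ge 2-p$, $0<b\in\M$, $a\in L^1_\loc(\Omega)$ and $a^+\in\M$. None of these satisfies \eqref{gro}.
\end{example}

By (\ref{h3}) the limits
\[a_0(x)=\lim_{t\to 0^+}g(x,t), \qquad a_\infty(x)=\lim_{t\to\infty}g(x,t)\]
exist, possibly infinite. Let $\lambda_1(a)$ be the principal eigenvalue of $\fpl$ with potential $-a$, as defined in \eqref{la1} below. The {\em Brezis-Oswald condition} is
\beq\label{bo}
\lambda_1(a_0)<0<\lambda_1(a_\infty).
\eeq
Brezis and Oswald \cite{BO} proved, for the Laplacian in a smooth bounded domain, that the positive solution is unique and exists iff \eqref{bo} holds. D\'iaz and Sa\'a \cite{DS} treated the $p$-Laplacian. Iannizzotto and Mugnai \cite{IM} obtained the same statement for \eqref{dir} in bounded $C^{1,1}$ domains, under ${\bf H}_\infty$ and \eqref{gro}. Their theorem is our starting point; see \cite{MPV,BMV} for Robin conditions and for mixed operators.

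Some of these hypotheses have since been relaxed. Mosconi \cite{M} proved the uniqueness part for local energies in domains of finite measure. Qiu, Wu and Zhou \cite{QWZ} proved uniqueness for a class of nonlocal equations with measurable kernels, without using a Hopf lemma. Klimsiak \cite{K} considered linear operators with compact positivity-improving resolvent, with neither symmetry nor boundary regularity. He showed that \eqref{bo} is sufficient under a bound $f\le h(x)+\lambda t$, and obtained necessity and uniqueness for bounded $a_0$. In all these works the reaction is not singular. For singular reactions, uniqueness is known for finite energy solutions of local equations \cite{DO}. It is also known for infinite energy solutions of nonlocal or mixed equations with a singular power \cite{CMSS} or a sum of two powers \cite{Go}. We know of no characterization by \eqref{bo} for general singular reactions, nor for \eqref{dir} in general open sets.

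In this generality the boundary condition can be read in several ways. Solutions and supersolutions are always positive in $\Omega$, and are defined by local test functions (Section \ref{sec2}). A solution $u$ is called
\begin{itemize}[leftmargin=1cm]
\item an {\em energy solution}, if $u\in\w$;
\item a {\em Dirichlet solution}, if $\zeta(u-\eps)^+\in\w$ for all $\eps>0$ and $\zeta\in C_c^\infty(\R^N)$ (for bounded $\Omega$, this is the condition used in \cite{CD,CMSS});
\item the {\em minimal solution}, if it lies below every supersolution.
\end{itemize}
Our main result reads as follows:

\begin{theorem}\label{main}
Let $\Omega\subseteq\R^N$ be open, $p>1$, $s\in(0,1)$, and let $f$ satisfy ${\bf H}$. Then:
\begin{enumroman}
\item\label{m1} problem \eqref{dir} has at most one energy solution, and such a solution is minimal;
\item\label{m2} if the embedding $\w\hookrightarrow L^p(\Omega)$ is compact (for instance, if $|\Omega|<\infty$), then \eqref{dir} has a minimal solution iff \eqref{bo} holds;
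\item\label{m3} if $f$ is autonomous and $\Omega$ is arbitrary, then \eqref{dir} has a bounded minimal solution iff \eqref{bo} holds, that is, iff $a_\infty<\lambda_1(0)<a_0$.
\end{enumroman}
In \ref{m2} and \ref{m3} the minimal solution is a Dirichlet solution, and it is bounded under ${\bf H}_\infty$.
\end{theorem}

One would like the theorem of \cite{IM} to hold word for word, with no assumption on $\Omega$ and without \eqref{gro}. This is false, and the next result gives the exact range of validity.

\begin{theorem}\label{opt}
Let $\Omega\subseteq\R^N$ be open. Condition \eqref{bo} is necessary and sufficient for the existence of
\begin{enumroman}
\item\label{o1} a minimal solution, for every $f$ satisfying ${\bf H}_\infty$, iff $\w\hookrightarrow L^p(\Omega)$ is compact;
\item\label{o2} an energy solution, for every $f$ satisfying ${\bf H}_\infty$ and \eqref{gro}, iff $\w\subset L^1(\Omega)$;
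\item\label{o3} an energy solution, for every $f$ satisfying ${\bf H}_\infty$, iff $\chi_\Omega\in\w$.
\end{enumroman}
\end{theorem}

Part \ref{o2} extends \cite[Theorem 1.3]{IM} to the largest possible class of open sets, which includes all those of finite measure. For a bounded Lipschitz domain, the condition in \ref{o3} means $ps<1$. In that range \eqref{gro} can simply be deleted, a fact with no local analogue (compare \cite{AGW} for singular powers). For Dirichlet solutions the threshold is slightly different:

\begin{theorem}\label{inf}
Let $\Omega$ be bounded and open, and let $f$ satisfy ${\bf H}_\infty$. Problem \eqref{dir} has at most one Dirichlet solution, and has one iff \eqref{bo} holds, in each of the following cases:
\begin{enumroman}
\item\label{i1} $\partial\Omega$ is Lipschitz and $ps\le 1$;
\item\label{i2} $\partial\Omega$ is locally a continuous graph, $f$ is autonomous, and $ps<2$;
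\item\label{i3} there is $C>0$ such that $f(x,t')\le f(x,t)+C$ for a.e.\ $x\in\Omega$ and all $0<t<t'\le 1$.
\end{enumroman}
On the other hand, if $ps>1$, then in every bounded $C^{1,1}$ domain both conclusions fail for suitable reactions satisfying ${\bf H}_\infty$.
\end{theorem}

Case \ref{i2} covers every autonomous reaction when $p\le 2$, in particular for the fractional Laplacian. We do not know whether its uniqueness statement extends to $ps\ge 2$ (Remark \ref{ope}).

Section \ref{sec2} fixes the framework and Section \ref{sec3} deals with uniqueness. In Section \ref{sec4} we build the minimal solution. The necessity and the sufficiency of \eqref{bo} are proved in Sections \ref{sec5} and \ref{sec6}. Sections \ref{sec7} and \ref{sec8} contain the proofs of Theorems \ref{opt} and \ref{inf}. The main points of the method are these:
\begin{itemize}[leftmargin=1cm]
\item[$(a)$] No regularity theory is used. We combine the discrete Picone inequality \cite{BF} and submodularity \cite{GM}, both of which appear in \cite{IM}, into a single inequality (Lemma \ref{pic}). We apply it along null sequences, as in the criticality theory of \cite{PT}.
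\item[$(b)$] The minimal solution is obtained by exhaustion, in the spirit of \cite{BK}. A Caccioppoli estimate of the type in \cite{DKP}, with a slowly decaying weight, replaces the boundedness of $\Omega$.
\item[$(c)$] For Theorem \ref{inf} \ref{i2} we translate a supersolution across the boundary, in a direction that changes from chart to chart. The localized inequalities are linear in the partition of unity, so they add up with no error.
\end{itemize}
\vskip4pt
\noindent
{\bf Notations.} We use the following conventions:
\begin{itemize}[leftmargin=1cm]
\item Pointwise relations hold a.e., and functions on $\Omega$ are extended by $0$.
\item $\vee$ and $\wedge$ denote maximum and minimum, $u^\pm=(\pm u)\vee 0$, and $\chi_E$ is the indicator of $E$.
\item $j_p(t)=|t|^{p-2}t$, $Du(x,y)=u(x)-u(y)$, and $d\nu=|x-y|^{-N-ps}\,dx\,dy$.
\item $f(u)$ and $g(u)$ stand for $f(\cdot,u(\cdot))$ and $g(\cdot,u(\cdot))$.
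\item $\|\cdot\|_q$ is the norm of $L^q$, and $q'=q/(q-1)$.
\item $C$, $c$ are positive constants that may change from line to line.
\end{itemize}

\section{Preliminaries}\label{sec2}

We refer to \cite{DPV} for fractional Sobolev spaces. Set
\[\|u\|^p=\iint_{\R^N\times\R^N}|Du|^p\,d\nu, \qquad \|u\|_{s,p}^p=\|u\|^p+\|u\|_p^p.\]
The space $W^{s,p}(\R^N)$, with norm $\|\cdot\|_{s,p}$, is reflexive. It embeds continuously in $L^{pr'}(\R^N)$ and compactly in $L^p$ of every ball. For $\omega\subseteq\R^N$ open, $W^{s,p}_0(\omega)$ is the closure of $C_c^\infty(\omega)$ in $W^{s,p}(\R^N)$. For bounded Lipschitz $\omega$ it consists of all elements vanishing in $\omega^c$ \cite[Theorem 1.4.2.2]{Gr}, as in \cite{IM}. Both spaces are stable under multiplication by bounded Lipschitz functions. By reflexivity, a bounded sequence of $W^{s,p}_0(\omega)$ which converges a.e.\ also converges weakly, and its limit lies in $W^{s,p}_0(\omega)$.

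Our test functions form the cone $\T(\omega)$ of all bounded, nonnegative $\varphi\in W^{s,p}(\R^N)$ vanishing outside a compact subset of $\omega$. By mollification, $\T(\omega)\subset W^{s,p}_0(\omega)$.

\begin{lemma}\label{app}
Let $v\in W^{s,p}(\R^N)$ and $w\in W^{s,p}_0(\omega)$ satisfy $0\le v\le |w|$. Then there exist $\varphi_j\in\T(\omega)$ such that $\varphi_j\le v$ and $\varphi_j\to v$ in norm and a.e. In particular, $v\in W^{s,p}_0(\omega)$.
\end{lemma}
\begin{proof}
Take $\psi_j\in C_c^\infty(\omega)$ converging to $w$ in norm and a.e., and set $\varphi_j=v\wedge|\psi_j|$. Then $\varphi_j\to v$ a.e.\ and $|D\varphi_j|\le|Dv|+|D\psi_j|$. The generalized dominated convergence theorem gives convergence in norm.
\end{proof}

Let $\widetilde W(\omega)$ be the set of all $u\in W^{s,p}_\loc(\omega)$, defined in $\R^N$, with finite tail:
\beq\label{tai}
\int_{\R^N}\frac{|u(x)|^{p-1}}{(1+|x|)^{N+ps}}\,dx<\infty.
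\eeq
For $u\in\widetilde W(\omega)$ and $\varphi\in\T(\omega)$, the following integral converges absolutely:
\[\langle\fpl u,\varphi\rangle=\iint_{\R^N\times\R^N}j_p(Du)\,D\varphi\,d\nu.\]
A {\em supersolution} of \eqref{dir} is a function $u\in\widetilde W(\Omega)$ such that $u\ge 0$ in $\R^N$, $u>0$ in $\Omega$, $(1+u)f(u)\in L^1_\loc(\Omega)$, and
\beq\label{wsl}
\langle\fpl u,\varphi\rangle\ge\int_\Omega f(u)\varphi\,dx \quad\text{for all $\varphi\in\T(\Omega)$.}
\eeq
It is a {\em solution} if equality holds and $u=0$ in $\Omega^c$. Under ${\bf H}_\infty$ and \eqref{gro}, a bounded energy solution has $f(u)\in L^\infty(\Omega)$. If $|\Omega|<\infty$, it then satisfies the equation against all $\varphi\in\w$, as required in \cite{IM}.

If $a^+$ or $a^-$ is locally integrable, we set
\beq\label{la1}
Q_a(\varphi)=\|\varphi\|^p-\int_{\{\varphi\neq0\}}a|\varphi|^p\,dx, \qquad \lambda_1(a)=\inf\big\{Q_a(\varphi):\,\varphi\in\T(\Omega),\ \|\varphi\|_p=1\big\}.
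\eeq
This applies to $a_0$ and $a_\infty$, since $a_\infty\le f(\cdot,1)\le a_0$. When $a$ is bounded from one side, Lemma \ref{app} shows that the infimum over $\w$ is the same.

Every $b\in\M$ is the sum of a bounded function and of one with arbitrarily small $L^r$-norm. Hence, for all $\eps>0$,
\beq\label{for}
\int_\Omega|b||\varphi|^p\,dx\le\eps\|\varphi\|^p+C_\eps\|\varphi\|_p^p \quad\text{for all $\varphi\in W^{s,p}(\R^N)$.}
\eeq
In particular $Q_b$ is continuous and $\|\varphi\|^p\le 2Q_b(\varphi)+C\|\varphi\|_p^p$. So, if $b\in\M$ and $\lambda_1(b)>0$, then
\beq\label{coe}
Q_b(\varphi)\ge c\|\varphi\|_{s,p}^p \quad\text{for all nonnegative $\varphi\in\w$.}
\eeq

We conclude with some pointwise inequalities. For $u,\varphi\ge 0$ such that $\varphi=0$ wherever $u=0$, set
\[P(u;\varphi)=|D\varphi|^p-j_p(Du)\,D\Big(\frac{\varphi^p}{u^{p-1}}\Big),\]
with the quotient equal to $0$ where $\varphi=0$. Then $P(u;\varphi)=0$ if $u(x)u(y)=0$, and the discrete Picone inequality \cite[Proposition 4.2]{BF} gives
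\beq\label{dpi}
P(u;\varphi)\ge 0.
\eeq
Convexity of $|t|^p$ yields the submodularity inequality
\beq\label{sub}
|D(u\vee v)|^p+|D(u\wedge v)|^p\le|Du|^p+|Dv|^p.
\eeq
If $\psi\ge 0$ vanishes in $\{u\le k\}$, monotonicity of $j_p$ yields
\beq\label{tru}
j_p(D(u-k)^+)\,D\psi\le j_p(Du)\,D\psi.
\eeq

\begin{lemma}\label{cut}
Let $u\ge 0$, $0\le\eta\le1$, and $m=p\wedge 2$. Then $P(u;\eta u)=|D(\eta u)|^p-j_p(Du)D(\eta^pu)$ satisfies:
\begin{enumroman}
\item\label{c1} $P(u;\eta u)\le\eps|D(\eta u)|^p+C_\eps(u(x)\vee u(y))^p|D\eta|^p$ for all $\eps>0$;
\item\label{c2} $P(u;\eta u)\le C_M|D\eta|^m$ whenever $u(x),u(y)\le M$.
\end{enumroman}
\end{lemma}
\begin{proof}
By symmetry we assume $u(x)\ge u(y)$. Set $A=\eta(y)Du\ge0$ and $B=u(x)D\eta$, so that $D(\eta u)=A+B$. By convexity, $D(\eta^pu)\ge\eta(y)^{p-1}(A+pB)$. Therefore
\[P(u;\eta u)\le|A+B|^p-A^p-pA^{p-1}B.\]
The right-hand side is continuous and $p$-homogeneous in $(A,B)$, and vanishes for $B=0$. So it is at most $\eps|A+B|^p+C_\eps|B|^p$, which is \ref{c1}. Assertion \ref{c2} follows because $j_p$ is $(m-1)$-H\"older continuous on bounded sets.
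\end{proof}

\section{Uniqueness}\label{sec3}

We write $(u,V)\in\Sup(\omega)$ if $u\in\widetilde W(\omega)$, $u\ge0$ in $\R^N$, $u>0$ in $\omega$, both $V^-$ and $Vu^{p-1}$ lie in $L^1_\loc(\omega)$, and
\beq\label{pot}
\langle\fpl u,\varphi\rangle\ge\int_\omega Vu^{p-1}\varphi\,dx \quad\text{for all $\varphi\in\T(\omega)$.}
\eeq
Under ${\bf H}_0$, every supersolution satisfies $(u,g(u))\in\Sup(\Omega)$, because $g^-(u)\le|f(\cdot,1)|+|f(u)|$.

\begin{lemma}\label{pic}
Let $(u,V)\in\Sup(\omega)$. Then $V\in L^1_\loc(\omega)$, and for all $\varphi\in\T(\omega)$
\begin{gather}
\|\varphi\wedge u\|^p+\int_\omega V(\varphi^p-u^p)^+\,dx\le\|\varphi\|^p,\label{pic1}\\
\int_\omega V\varphi^p\,dx\le\|\varphi\|^p.\label{pic2}
\end{gather}
\end{lemma}
\begin{proof}
Fix $\eps>0$ and set
\[z=u+\eps,\qquad \psi=\frac{(\varphi^p-z^p)^+}{z^{p-1}}=\frac{(\varphi\vee z)^p}{z^{p-1}}-z.\]
The function $\psi$ is a bounded Lipschitz function of $(\varphi,z)$ and vanishes where $\varphi$ does, so $\psi\in\T(\omega)$. By \eqref{dpi} and \eqref{sub},
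\[j_p(Du)D\psi\le|D(\varphi\vee z)|^p-|Dz|^p\le|D\varphi|^p-|D(\varphi\wedge z)|^p.\]
Integrating and using \eqref{pot}, we get
\[\|\varphi\wedge z\|^p+\int_\omega V\Big(\frac{u}{z}\Big)^{p-1}(\varphi^p-z^p)^+\,dx\le\|\varphi\|^p.\]
Now let $\eps\to0^+$. We use Fatou's lemma for the first term, monotone convergence for $V^+$, and dominated convergence for $V^-$. This gives \eqref{pic1}. Since $(\tau u,V)\in\Sup(\omega)$ for all $\tau>0$, letting $\tau\to0^+$ in \eqref{pic1} gives \eqref{pic2}. Finally, \eqref{pic2} implies $V^+\in L^1_\loc(\omega)$.
\end{proof}

From this we derive a comparison principle:

\begin{lemma}\label{com}
Let $(u,W),(v,V)\in\Sup(\omega)$, with $W>V$ in $\omega\cap\{u<v\}$. Then $v\le u$ in $\omega$, provided one of the following holds:
\begin{enumroman}
\item\label{com1} there exist $\varphi_j\in\T(\omega)$ such that $\varphi_j\le v$, $\varphi_j\to v$ a.e.\ in $\omega$, and $Q_V(\varphi_j)\to0$;
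\item\label{com2} $v\in W^{s,p}_0(\omega)$, and $(v,V)$ satisfies \eqref{pot} with equality.
\end{enumroman}
\end{lemma}
\begin{proof}
Assume \ref{com1}. We apply \eqref{pic1} to $(u,W)$ with $\varphi_j$, and \eqref{pic2} to $(v,V)$ with $\varphi_j\wedge u\in\T(\omega)$. Since $(\varphi_j\wedge u)^p=\varphi_j^p-(\varphi_j^p-u^p)^+$, we obtain
\[\int_\omega(W-V)(\varphi_j^p-u^p)^+\,dx\le Q_V(\varphi_j).\]
The integrand is nonnegative, as $\varphi_j\le v$. By Fatou's lemma $(W-V)(v^p-u^p)^+=0$, that is, $v\le u$.

We now show that \ref{com2} implies \ref{com1}. Approximate $v$ by $(\varphi_j)$ as in Lemma \ref{app}. The map $(\xi,\zeta)\mapsto\xi^p/\zeta^{p-1}$ is Lipschitz in the cone $\{0\le\xi\le\zeta\}$. So the functions $\psi_j=\varphi_j^p/v^{p-1}\in\T(\omega)$ are bounded in $W^{s,p}_0(\omega)$, and $\psi_j\rightharpoonup v$. Hence
\[Q_V(\varphi_j)=\|\varphi_j\|^p-\langle\fpl v,\psi_j\rangle\to\|v\|^p-\|v\|^p=0.\qedhere\]
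\end{proof}

\begin{proposition}\label{uni}
Let ${\bf H}_0$ hold. Then every energy solution of \eqref{dir} is minimal. In particular, there is at most one.
\end{proposition}
\begin{proof}
If $v$ is an energy solution and $u$ is a supersolution, apply Lemma \ref{com} with $V=g(v)$ and $W=g(u)$.
\end{proof}

\section{Existence/I: the minimal solution}\label{sec4}

In this section we assume ${\bf H}_0$ and $\lambda_1(a_0)<0$. Let $\Omega_n\Subset\Omega_{n+1}$ be open sets whose union is $\Omega$. For $0<t\le n$ we set
\[g_n(x,t)=g(x,t)\wedge(n-t),\qquad f_n(x,t)=g_n(x,t)t^{p-1}.\]
We extend $f_n$ by $0$ for $t\le0$, and by $f_n(x,n)\le0$ for $t\ge n$. The function $g_n$ is strictly decreasing in $t$, and for $0<t\le n$
\beq\label{gn}
g_n\le g_{n+1}\le g,\qquad g_n^-=g^-,\qquad -g^-(\cdot,n)\le g_n\le n.
\eeq

\begin{lemma}\label{un}
For all large $n$ there exists $u_n\in W^{s,p}_0(\Omega_n)$ such that $0<u_n\le n$ in $\Omega_n$ and
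\beq\label{eqn}
\langle\fpl u_n,\psi\rangle=\int_{\Omega_n}f_n(u_n)\psi\,dx\quad\text{for all bounded $\psi\in W^{s,p}_0(\Omega_n)$.}
\eeq
Moreover $u_n\le u_{n+1}$, and $u_n$ lies below every supersolution of \eqref{dir}.
\end{lemma}
\begin{proof}
Let $F_n(x,t)=\int_0^tf_n(x,\tau)\,d\tau$, and for $v\in W^{s,p}_0(\Omega_n)$ set
\[\Phi_n(v)=\frac{\|v\|^p}{p}-\int_{\Omega_n}F_n(x,v)\,dx\in\R\cup\{\infty\}.\]
Since $F_n$ is bounded from above and $\Omega_n$ is bounded, $\Phi_n$ is coercive. By Fatou's lemma it is sequentially weakly l.s.c., so it has a minimizer $u_n$. Replacing $v$ with $v^+\wedge n$ does not increase $\Phi_n$, so we may assume $0\le u_n\le n$. By \eqref{gn}, $|f_n|$ is bounded by a function in $L^1(\Omega_n)$. Thus we may differentiate in bounded directions, and \eqref{eqn} follows.

Choose $\varphi\in\T(\Omega)$ with $Q_{a_0}(\varphi)<0$. For large $n$ we have $\varphi\in\T(\Omega_n)$ and $Q_{a_0\wedge n}(\varphi)<0$. By dominated convergence, $p\,\eps^{-p}\Phi_n(\eps\varphi)\to Q_{a_0\wedge n}(\varphi)$ as $\eps\to0^+$. Hence $u_n\neq0$.

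For positivity we use a standard argument (see \cite{BF}). Given $\varphi\in\T(\Omega_n)$, we test \eqref{eqn} with $\varphi^p/(u_n+\eps)^{p-1}$ and find
\[\iint_{\R^N\times\R^N}P(u_n+\eps;\varphi)\,d\nu\le\|\varphi\|^p+\int_{\Omega_n}g^-(x,n)\varphi^p\,dx.\]
The integrand on the left is nonnegative. As $\eps\to0^+$, it diverges at all $(x,y)$ with $u_n(x)=0<\varphi(x)$ and $u_n(y)>0$. By Fatou's lemma such pairs form a null set, so $u_n>0$ in $\Omega_n$.

Thus $(u_n,g_n(u_n))\in\Sup(\Omega_n)$, with equality in \eqref{pot}. The last assertions follow from Lemma \ref{com} \ref{com2} in $\omega=\Omega_n$, with $v=u_n$ and $V=g_n(u_n)$. We take $(u,W)=(u_{n+1},g_{n+1}(u_{n+1}))$, or $W=g(u)$ for a supersolution $u$.
\end{proof}

\begin{lemma}\label{lim}
Assume that $u=\lim_nu_n$ belongs to $L^p_\loc(\Omega)$ and satisfies \eqref{tai}. Assume also that, for some $T>0$ and all compact $K\subset\Omega$,
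\beq\label{lim0}
\sup_n\int_{K\cap\{u_n>T\}}f_n^+(u_n)u_n\,dx<\infty.
\eeq
Then $u$ is the minimal solution of \eqref{dir}.
\end{lemma}
\begin{proof}
Fix a compact $K\subset U\Subset\Omega$ with $U$ open, and $\eta\in C_c^\infty(U)$ with $0\le\eta\le1$ and $\eta=1$ in $K$. Let $n$ be large, and let constants be independent of $n$. For $k>0$ we apply \eqref{pic1} to $(u_n,g_n(u_n))$ with $\varphi=2k\eta$. Since $g_n^-(u_n)\le g^-(\cdot,2k)$ in $\{u_n\le2k\}$, we get
\beq\label{lim1}
\int_{K\cap\{u_n\le k\}}|g_n(u_n)|\,dx\le C_{K,k}.
\eeq
Together with \eqref{lim0}, this shows that $f_n^+(u_n)u_n$ is bounded in $L^1_\loc(\Omega)$.

Next we test \eqref{eqn} with $\eta^pu_n$. In $U\times U$, Lemma \ref{cut} \ref{c1} gives
\[j_p(Du_n)D(\eta^pu_n)\ge\tfrac12|D(\eta u_n)|^p-C(u(x)\vee u(y))^p|D\eta|^p.\]
For $x\in U$ and $y\notin U$, the left-hand side is at least $-\eta(x)^pu(x)u(y)^{p-1}$. The negative terms are $\nu$-integrable on the respective sets, by our assumptions on $u$. Hence
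\beq\label{lim2}
\iint_{K\times K}|Du_n|^p\,d\nu+\int_K|f_n(u_n)|u_n\,dx\le C_K.
\eeq
By Fatou's lemma, $u\in\widetilde W(\Omega)$ and $f(u)u\in L^1_\loc(\Omega)$.

We claim that $(f_n(u_n))$ is equi-integrable in $K$. Let $0<\delta<1<k$. By \eqref{lim1} and \eqref{lim2}, the integral of $|f_n(u_n)|$ is at most $C\delta^{p-1}$ over $K\cap\{u_n<\delta\}$, and at most $C/k$ over $K\cap\{u_n>k\}$. In the remaining set we have
\[|f_n(u_n)|\le k^{p-1}\big(|g(\cdot,\delta)|+|g(\cdot,k)|\big)\in L^1(K),\]
which proves the claim. Since $f_n(u_n)\to f(u)$ a.e., Vitali's theorem gives convergence in $L^1(K)$.

Finally, let $\varphi\in\T(\Omega)$ be supported in the interior of $K$. By \eqref{lim2} and a.e.\ convergence, $j_p(Du_n)\rightharpoonup j_p(Du)$ in $L^{p'}(K\times K,\nu)$. Outside $K\times K$ we use dominated convergence and \eqref{tai}. So we may pass to the limit in \eqref{eqn}, and $u$ is a solution. It is minimal by Lemma \ref{un}.
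\end{proof}

\begin{proposition}\label{min}
Let ${\bf H}_0$ hold, $\lambda_1(a_0)<0$, and let \eqref{dir} have a supersolution $\bar u$. Then $\lim_nu_n$ is the minimal solution.
\end{proposition}
\begin{proof}
Since $u_n\le\bar u$, only \eqref{lim0} needs a proof. Let $\eta\in C_c^\infty(\Omega)$ be nonnegative, and set $\varphi_n=\eta(\bar u\wedge n)$. Then $\varphi_n\ge\eta u_n$ and $\|\varphi_n\|\le C$. For large $n$, by \eqref{pic2} and \eqref{gn},
\[\int f_n^+(u_n)u_n\eta^p\,dx\le\int g_n^+(u_n)\varphi_n^p\,dx\le\|\varphi_n\|^p+\int g^-(u_n)\varphi_n^p\,dx\le C+\int f^-(\bar u)\bar u\,\eta^p\,dx.\]
The last integral is finite, so Lemma \ref{lim} applies.
\end{proof}

\section{Existence/II: necessary condition}\label{sec5}

We first deal with $a_0$. The idea is to enlarge the reaction below a given solution.

\begin{lemma}\label{zer}
Let ${\bf H}_0$ hold, $\lambda_1(a_0)\ge0$, and let $u$ be a solution of \eqref{dir}. Fix a ball $B\Subset\Omega$, and set
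\[\tilde g(x,t)=g(x,t)+M\chi_B(x)\Big(1-\frac{t}{u(x)}\Big)^+,\qquad\tilde f(x,t)=\tilde g(x,t)t^{p-1}.\]
If $M>0$ is large, the problem with reaction $\tilde f$ has both the solution $u$ and a minimal solution $\tilde u\le u$, with $\tilde u\neq u$. Consequently, $u$ is not a minimal solution of \eqref{dir}.
\end{lemma}
\begin{proof}
The reaction $\tilde f$ satisfies ${\bf H}_0$, and $\tilde f(u)=f(u)$. Its slope at zero is $a_0+M\chi_B$, and $\lambda_1(a_0+M\chi_B)<0$ for large $M$. By Proposition \ref{min} there is a minimal solution $\tilde u=\lim_n\tilde u_n\le u$. Since $\tilde u_n\in\T(\Omega)$ and $\lambda_1(a_0)\ge0$, testing \eqref{eqn} with $\tilde u_n$ gives
\[\int_{\Omega_n}a_0\tilde u_n^p\,dx\le\|\tilde u_n\|^p\le\int_{\Omega_n}\tilde g(\tilde u_n)\tilde u_n^p\,dx.\]
All these integrals are finite, and therefore
\[\int_{\Omega_n}\big(a_0-g(\tilde u_n)\big)\tilde u_n^p\,dx\le M\int_B\Big(1-\frac{\tilde u_n}{u}\Big)u^p\,dx.\]
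If $\tilde u=u$, the right-hand side tends to $0$. Fatou's lemma then gives $a_0=g(u)$, against strict monotonicity. So $\tilde u\neq u$. As $\tilde u$ is a supersolution of \eqref{dir}, the last assertion follows.
\end{proof}

Propositions \ref{uni}, \ref{min} and Lemma \ref{zer} show the following, in any open set and under ${\bf H}_0$ alone: a minimal solution exists iff $\lambda_1(a_0)<0$ and a supersolution exists. We now relate supersolutions to $a_\infty$. Under ${\bf H}$ we set, for $T>0$,
\[a_T=g(\cdot,T)\vee(-T)\in\M.\]
Then $a_T$ decreases to $a_\infty$ as $T\to\infty$, and $\lambda_1(a_T)\le\lambda_1(a_\infty)$.

\begin{lemma}\label{ain}
Let ${\bf H}$ hold and $\w\hookrightarrow L^p(\Omega)$ be compact. If $\lambda_1(a_\infty)>0$, or if \eqref{dir} has a supersolution, then $\lambda_1(a_T)>0$ for some $T>0$.
\end{lemma}
\begin{proof}
Assume $\lambda_1(a_T)\le0$ for all $T$. Choose $v_j\in\T(\Omega)$ with $\|v_j\|_p=1$ and $Q_{a_j}(v_j)\le1/j$. Then $Q_{a_T}(v_j)\le1/j$ for $j\ge T$. By \eqref{for}, $(v_j)$ is bounded in $\w$. Along a subsequence, $v_j\to v\ge0$ weakly in $\w$ and strongly in $L^p(\Omega)$, so $\|v\|_p=1$. By \eqref{for} again,
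\[\int_\Omega|a_T||v_j-v|^p\,dx\to0,\]
hence $Q_{a_T}(v)\le0$ for all $T$. By monotone convergence $Q_{a_\infty}(v)\le0$, and in particular $a_\infty v^p$ is integrable over $\{v>0\}$.

Approximate $v$ by $(\varphi_j)$ as in Lemma \ref{app}. Then $Q_{a_\infty}(\varphi_j)\to Q_{a_\infty}(v)\le0$, so $\lambda_1(a_\infty)\le0$. If $u$ were a supersolution, \eqref{pic2} would give
\[\int_{\{\varphi_j>0\}}(g(u)-a_\infty)\varphi_j^p\,dx\le Q_{a_\infty}(\varphi_j).\]
By Fatou's lemma this contradicts $g(u)>a_\infty$. So both alternatives of the statement fail.
\end{proof}

\begin{proposition}\label{nec}
Let ${\bf H}$ hold and let $u$ be a minimal solution. Assume that $\w\hookrightarrow L^p(\Omega)$ is compact, or that $f$ is autonomous and $u$ is bounded. Then \eqref{bo} holds.
\end{proposition}
\begin{proof}
Lemma \ref{zer} gives $\lambda_1(a_0)<0$. In the first case, $\lambda_1(a_\infty)>0$ by Lemma \ref{ain}. In the second, \eqref{pic2} gives $\lambda_1(0)\ge g(\|u\|_\infty)>a_\infty$.
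\end{proof}

\section{Existence/III: sufficient condition}\label{sec6}

For $R\ge1$ and $x_0\in\R^N$ we consider the weight
\[\eta(x)=\eta_{R,x_0}(x)=\Big(1+\frac{|x-x_0|}{R}\Big)^{-\frac{N+ps}{p}}.\]
It satisfies, with $C=C(N,p,s)$,
\beq\label{wei}
\int_{\R^N}\frac{|\eta(x)-\eta(y)|^p}{|x-y|^{N+ps}}\,dy\le\frac{C}{R^{ps}}\,\eta(x)^p.
\eeq
Indeed, by scaling we may take $R=1$ and $x_0=0$. Where $|x-y|\le(1+|x|)/2$, we have $|D\eta|\le C\eta(x)|x-y|/(1+|x|)$. Elsewhere we use $|D\eta|^p\le\eta(x)^p+\eta(y)^p$, $|x-y|^{-N-ps}\le C\eta(x)^p$, and $\eta\in L^p(\R^N)$. In particular $\eta\in W^{s,p}(\R^N)$. By \eqref{wei} and Lemma \ref{cut} \ref{c1}, every nonnegative $w\in\w$ satisfies
\beq\label{cac}
(1-\eps)\|\eta w\|^p\le\langle\fpl w,\eta^pw\rangle+\frac{C_\eps}{R^{ps}}\|\eta w\|_p^p.
\eeq

\begin{lemma}\label{est}
Let $b\in\M$, $\lambda_1(b)>0$, and $T>0$. There exist $R,C\ge1$ with the following property. Let $v\ge0$ be such that, for all $k\ge T$ and all $\eta=\eta_{R,x_0}$, the function $w=(v-k)^+$ belongs to $\w$ and
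\beq\label{est0}
\langle\fpl w,\eta^pw\rangle\le\int_\Omega b\,v^{p-1}\eta^pw\,dx.
\eeq
Then $\|\eta(v-T)^+\|_{s,p}\le C$ for all $x_0$. If in addition $b\in L^\infty(\Omega)$, then $v\le C$.
\end{lemma}
\begin{proof}
For all $\eps>0$ we have
\[0\le v^{p-1}w-w^p\le\eps w^p+C_\eps k^p\chi_{\{v>k\}}.\]
So \eqref{cac}, \eqref{est0} and \eqref{for} give
\[Q_b(\eta w)\le\Big(C\eps+\frac{C_\eps}{R^{ps}}\Big)\|\eta w\|_{s,p}^p+C_\eps k^p\int_{\{v>k\}}|b|\eta^p\,dx.\]
We fix $\eps$ small and then $R$ large. By \eqref{coe}, the first term on the right is absorbed, and
\beq\label{est1}
\|\eta(v-k)^+\|_{s,p}^p\le Ck^p\int_{\{v>k\}}|b|\eta^p\,dx\quad\text{for all $k\ge T$.}
\eeq
By \eqref{for}, the last integral is bounded independently of $x_0$. This proves the first assertion.

Now let $b$ be bounded. Set $q=pr'>p$ and $\mu(k)=\sup_{x_0}|B_1(x_0)\cap\{v>k\}|$. Covering $\R^N$ by unit balls centered at the points of a lattice, we see that $\int_{\{v>k\}}\eta^p\,dx\le C\mu(k)$. Hence \eqref{est1} and the Sobolev embedding give
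\[(h-k)^q\mu(h)\le Ck^q\mu(k)^{q/p}\quad\text{for all $h>k\ge T$.}\]
Taking $k=T$, we get $\mu(\ell)\le C(\ell-T)^{-q}$ for $\ell>T$. With $k_j=(2-2^{-j})\ell$ we also get
\[\mu(k_{j+1})\le C2^{jq}\mu(k_j)^{q/p},\]
where $C$ is independent of $\ell$. For a large $\ell$, independent of $v$, the value $\mu(k_0)$ is so small that this recursion forces $\mu(k_j)\to0$. Thus $v\le2\ell$.
\end{proof}

\begin{proposition}\label{suf}
Let ${\bf H}$ hold and $\lambda_1(a_0)<0<\lambda_1(a_T)$ for some $T>0$. Then $u=\lim_nu_n$ is the minimal solution of \eqref{dir}. It is a Dirichlet solution, and it is bounded if $a_T\in L^\infty(\Omega)$.
\end{proposition}
\begin{proof}
In $\{u_n>T\}$ we have $g_n(u_n)\le a_T$. By \eqref{tru} and \eqref{eqn}, $v=u_n$ satisfies \eqref{est0} with $b=a_T$. Lemma \ref{est} then bounds $\eta(u_n-T)^+$ in $\w$, and bounds $u_n$ uniformly if $a_T\in L^\infty(\Omega)$. Since $u_n\le T+(u_n-T)^+$, by \eqref{for} we have
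\beq\label{suf1}
\sup_n\int_\Omega|b|\eta^pu_n^p\,dx<\infty\quad\text{for all $b\in\M$.}
\eeq
With $b=1$ we find that $u\in L^p_\loc(\Omega)$ and that \eqref{tai} holds. With $b=a_T$ we find \eqref{lim0}. By Lemma \ref{lim}, $u$ is the minimal solution.

Finally, let $\eps>0$ and $w_n=(u_n-\eps)^+$. By \eqref{cac}, \eqref{tru}, \eqref{eqn} and \eqref{suf1},
\[\frac12\|\eta w_n\|^p\le\int_\Omega\big(g^+(x,\eps)+C\big)\eta^pu_n^p\,dx\le C.\]
Hence $\eta(u-\eps)^+\in\w$. Multiplying by $\zeta/\eta$, with $\zeta\in C_c^\infty(\R^N)$, we see that $u$ is a Dirichlet solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assertion \ref{m1} is Proposition \ref{uni}, and necessity in \ref{m2} and \ref{m3} is Proposition \ref{nec}. Conversely, \eqref{bo} implies $\lambda_1(a_T)>0$ for large $T$. In case \ref{m2} this follows from Lemma \ref{ain}, and in case \ref{m3} from $\lambda_1(a_T)=\lambda_1(0)-a_T$. Proposition \ref{suf} gives all the remaining assertions.
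\end{proof}

\section{Optimal classes of open sets}\label{sec7}

This section is devoted to Theorem \ref{opt}. The last assertion of the next lemma is known for homogeneous spaces, see \cite{F}.

\begin{lemma}\label{noc}
Assume that $\w\hookrightarrow L^p(\Omega)$ is not compact. Then there exist $M>0$ and $\varphi_j\in\T(\Omega)$, with pairwise disjoint supports $K_j$, such that $\|\varphi_j\|_p=1$ and $\|\varphi_j\|^p\le M$. Moreover, $\w\not\subset L^1(\Omega)$.
\end{lemma}
\begin{proof}
The embedding is compact on balls. So there is $c>0$ such that, for every $\rho>0$, some $\psi\in C_c^\infty(\Omega)$ satisfies $\|\psi\|_{s,p}\le1$ and $\|\psi\chi_{B_{\rho+1}^c}\|_p\ge c$. We multiply $|\psi|$ by $(|x|-\rho)^+\wedge1$ and normalize. Choosing $\rho$ inductively, we obtain $(\varphi_j)$.

By interpolation between $L^1$ and $L^{pr'}$, we have $\|\varphi_j\|_1\ge c$. At each pair $(x,y)$, at most two of the $D\varphi_j$ are nonzero. Hence $\sigma_n=\varphi_1+\dots+\varphi_n$ satisfies $\|\sigma_n\|_{s,p}\le Cn^{1/p}$, while $\|\sigma_n\|_1\ge cn$. By the closed graph theorem, $\w\not\subset L^1(\Omega)$.
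\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
\ref{o1} The `if' part is Theorem \ref{main} \ref{m2}. Assume that the embedding is not compact, and let $\varphi_j$ be as in Lemma \ref{noc}, with $K_j\subset B_{\rho_j}$. Define $\tau$ by
\[\tau^{p-1}=\|\varphi_j\|_\infty^p(1+\rho_j)^{N+ps}\ \text{in $K_j$},\qquad\tau=1\ \text{elsewhere},\]
and set
\[g(x,t)=\frac{4(M+1)}{1+t/\tau(x)}-1.\]
The corresponding $f$ satisfies ${\bf H}_\infty$ and \eqref{gro}. Also \eqref{bo} holds, since $a_0>M$ and $a_\infty=-1$. If $u$ were a supersolution, \eqref{pic2} would give
\[2(M+1)\int_{\{u\le\tau\}}\varphi_j^p\,dx\le\int_\Omega(g(u)+1)\varphi_j^p\,dx\le M+1.\]
Thus $|K_j\cap\{u>\tau\}|\ge\|\varphi_j\|_\infty^{-p}/2$. Each $K_j$ then contributes at least $1/2$ to the integral in \eqref{tai}, a contradiction. So there is no solution at all.

\ref{o2} Let $\w\subset L^1(\Omega)$. The embedding in $L^p(\Omega)$ is compact by Lemma \ref{noc}, so \eqref{bo} is necessary by Theorem \ref{main}. If \eqref{bo} holds, take $T$ as in Lemma \ref{ain}. By \eqref{gro} and $a_T\ge-T$, we have
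\[f(x,t)t\le a_T(x)t^p+Ct\quad\text{for all $t>0$.}\]
Testing \eqref{eqn} with $u_n$ and using \eqref{coe}, we get
\[c\|u_n\|_{s,p}^p\le Q_{a_T}(u_n)\le C\|u_n\|_1\le C\|u_n\|_{s,p}.\]
So the solution $\lim_nu_n$ belongs to $\w$.

Conversely, $f(t)=1-t^{p-1}$ satisfies ${\bf H}_\infty$, \eqref{gro} and \eqref{bo}. If $u$ is an energy solution for this reaction, then for all $\varphi\in\T(\Omega)$
\[\|\varphi\|_1=\langle\fpl u,\varphi\rangle+\int_\Omega u^{p-1}\varphi\,dx\le C\|\varphi\|_{s,p}.\]
By Lemma \ref{app}, $\w\subset L^1(\Omega)$.

\ref{o3} Let $\chi_\Omega\in\w$. Then $|\Omega|<\infty$, and \eqref{bo} is necessary as above. If \eqref{bo} holds, the minimal solution satisfies $u\le M$ for some $M$. Approximate $M\chi_\Omega$ by $(\varphi_j)$ as in Lemma \ref{app}. By \eqref{pic1},
\[\|\varphi_j\wedge u\|^p\le\|\varphi_j\|^p+M^p\int_\Omega g^-(x,M)\,dx\le C.\]
Since $\varphi_j\wedge u\to u$ a.e., we conclude that $u\in\w$.

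Conversely, let $\chi_\Omega\notin\w$, and set
\[c_j=\inf\big\{\|\varphi\|_{s,p}:\,\varphi\in\w,\ 0\le\varphi\le1,\ |\Omega_j\cap\{\varphi<1\}|\le2^{-j}\big\}.\]
Then $c_j\to\infty$. Otherwise, by the Borel-Cantelli lemma, a bounded sequence of $\w$ would converge a.e.\ to $\chi_\Omega$. Choose $t_j$ strictly decreasing to $0$ with $t_jc_j\to\infty$, and $\eta_j\in\T(\Omega)$ with $\eta_j=1$ in $\Omega_j$. Take a decreasing homeomorphism $g:(0,\infty)\to(-1,\infty)$ such that $g(t_j)+1\ge2^j\|\eta_j\|_{s,p}^p$. The corresponding autonomous $f$ satisfies ${\bf H}_\infty$ and \eqref{bo}. If $u$ were an energy solution, \eqref{pic2} with $\varphi=\eta_j$ would give $|\Omega_j\cap\{u<t_j\}|\le2^{-j}$. Hence
\[t_jc_j\le\|u\wedge t_j\|_{s,p}\le\|u\|_{s,p},\]
a contradiction.
\end{proof}

\begin{remark}\label{har}
Let $ps<N$, let $\Omega$ be bounded, and $0\in\Omega$. Fix a nonzero $\varphi\in\T(B_2\setminus\overline B_1)$ and set $\varphi_j=\varphi(4^j\,\cdot)$ for large $j$. Then $\|\varphi_j\|^p=M\int|x|^{-ps}\varphi_j^p\,dx$, with $M$ independent of $j$. Take
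\[g(x,t)=\frac{8M|x|^{-ps}}{1+t/\tau(x)},\]
where $\tau$ equals a constant $\tau_j$ in the support of $\varphi_j$, and $1$ elsewhere. Then \eqref{bo} holds, and $f(\cdot,t)\in L^q(\Omega)$ for all $q<N/(ps)$. As in the proof of \ref{o1}, a supersolution must exceed $\tau_j$ in a fixed fraction of that support. If $\tau_j$ grows fast enough, this is incompatible with $u\in L^p_\loc(\Omega)$. So Theorem \ref{main} \ref{m2} fails for every smaller $r$.
\end{remark}

\section{Solutions of infinite energy}\label{sec8}

We turn to Theorem \ref{inf}. In this section $\Omega$ is bounded and ${\bf H}_\infty$ holds. A solution $v$ is then a Dirichlet solution iff $(v-\eps)^+\in\w$ for all $\eps>0$.

\begin{lemma}\label{tes}
Let $v$ be a Dirichlet solution. Then $v$ is bounded. Moreover,
\[\langle\fpl v,\psi\rangle=\int_\Omega f(v)\psi\,dx\]
for every nonnegative $\psi\in\w$ vanishing in $\{v\le c\}$ for some $c>0$, both integrals being absolutely convergent.
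\end{lemma}
\begin{proof}
Approximate $\psi$ by $(\varphi_j)$ as in Lemma \ref{app}. At all pairs with $v(x)\vee v(y)>c$ we have $|Dv|\le2|D(v-c/2)^+|$. Hence $\langle\fpl v,\varphi_j\rangle\to\langle\fpl v,\psi\rangle$. In $\{v>c\}$ we have $f^+(v)\le Cv^{p-1}$, so $f^+(v)\psi\in L^1(\Omega)$. Fatou's lemma then gives $f^-(v)\psi\in L^1(\Omega)$, and the identity follows by dominated convergence.

By Lemma \ref{ain}, $\lambda_1(a_T)>0$ for some $T$. The identity just proved and \eqref{tru} give \eqref{est0} with $b=a_T\in L^\infty(\Omega)$. So $v$ is bounded by Lemma \ref{est}.
\end{proof}

\begin{proposition}\label{dim}
In each of the cases \ref{i1}, \ref{i2}, \ref{i3} of Theorem \ref{inf}, every Dirichlet solution is minimal.
\end{proposition}
\begin{proof}
Let $v$ be a Dirichlet solution, $M=\|v\|_\infty$, and let $u$ be a supersolution. Recall that $m=p\wedge2$.
\vskip2pt
\noindent
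{\em Case \ref{i1}.} In a bounded Lipschitz open set, $C_c^\infty(\Omega)$ is dense in $W^{\sigma,m}(\Omega)$ whenever $0<\sigma\le1/m$ \cite[Theorem 1.4.2.4]{Gr}. We take $\sigma=ps/m$, approximate the constant $1$, and truncate. This gives Lipschitz functions $\eta_j\in\T(\Omega)$ with $\eta_j\le1$, $\eta_j\to1$ a.e.\ in $\Omega$, and $\iint_{\Omega\times\Omega}|D\eta_j|^m\,d\nu\to0$. Outside $\Omega\times\Omega$ we have $P(v;\eta_jv)=0$. Testing with $\eta_j^pv$ and using Lemma \ref{cut} \ref{c2}, we get
\[0\le Q_{g(v)}(\eta_jv)=\iint_{\Omega\times\Omega}P(v;\eta_jv)\,d\nu\le C\iint_{\Omega\times\Omega}|D\eta_j|^m\,d\nu\to0.\]
By Lemma \ref{com} \ref{com1}, $v\le u$.
\vskip2pt
\noindent
{\em Case \ref{i2}.} Let $0\le\eta\le1$, and let $z\ge0$ be positive in $\Omega$. Set $w_z=(v^p-z^p)^+$ and
\[I_\eta[z]=j_p(Dv)\,D\Big(\frac{\eta^pw_z}{v^{p-1}}\Big)-j_p(Dz)\,D\Big(\frac{\eta^pw_z}{z^{p-1}}\Big),\]
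with the quotients equal to $0$ where $w_z=0$. We claim that, with $C$ independent of $z$ and $\eta$,
\beq\label{flu}
I_\eta[z]\ge-C|D\eta|^m\chi_{\Omega\times\Omega}.
\eeq
Up to symmetry, there are three possibilities:
\begin{itemize}[leftmargin=1cm]
\item[$(a)$] If $w_z(x)=w_z(y)=0$, then $I_\eta[z]=0$.
\item[$(b)$] If $w_z(x)>0=w_z(y)$, then $v(y)/v(x)\le z(y)/z(x)$. As in \cite{IM}, we get
\[I_\eta[z]=\eta(x)^pw_z(x)\Big[j_p\Big(1-\frac{v(y)}{v(x)}\Big)-j_p\Big(1-\frac{z(y)}{z(x)}\Big)\Big]\ge0.\]
\item[$(c)$] If $w_z(x),w_z(y)>0$, then $x,y\in\Omega$ and $z<v\le M$ at both points. Expanding, we find
\[I_\eta[z]=P(z;\eta v)+P(v;\eta z)-P(v;\eta v)-P(z;\eta z).\]
So \eqref{flu} follows from \eqref{dpi} and Lemma \ref{cut} \ref{c2}.
\end{itemize}

The boundary is locally a continuous graph. So there are finitely many Lipschitz functions $\eta_i:\R^N\to[0,1]$ and vectors $e_i$ with the following properties: $\sum_i\eta_i^p=1$ in $\overline\Omega$, and the compact set $K_i=\overline\Omega\cap{\rm supp}\,\eta_i$ satisfies $K_i+\tau e_i\subset\Omega$ for all small $\tau>0$. Since $ps<m$, the right-hand side of \eqref{flu} is $\nu$-integrable for $\eta=\eta_i$.

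Fix $i$ and drop the index. Set $u_\tau=u(\cdot+\tau e)$ and $z=u_\tau+\eps$. As $f$ is autonomous, $u_\tau$ is a supersolution in the open set $\Omega-\tau e\supset K$. The functions $\eta^pw_z/z^{p-1}$ and $\eta^pw_z/v^{p-1}$ are bounded Lipschitz functions of $(\eta,v\vee\eps,z)$, and they vanish outside $K$. So both belong to $\T(\Omega-\tau e)$. The second one is at most $C(v-\eps)^+$, so by Lemma \ref{app} it is admissible in Lemma \ref{tes}. Testing and subtracting, we obtain
\[\iint_{\R^N\times\R^N}I_\eta[z]\,d\nu\le\int_K\eta^p\big(g(v)-g(u_\tau)\big)w_z\,dx+M^p\int_Kg^+(u_\tau)\Big[1-\Big(\frac{u_\tau}{z}\Big)^{p-1}\Big]\,dx.\]
By Lemma \ref{pic}, $g(u_\tau)\in L^1(K)$. So for fixed $\tau$ the last integral tends to $0$ with $\eps$. Choose $\tau_j\to0$ such that $u_{\tau_j}\to u$ a.e., and then $\eps_j\to0$ such that the last integral is at most $1/j$. We apply Fatou's lemma on the left, using \eqref{flu}, and to the first integral on the right, whose integrand is nonpositive. This gives
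\[\iint_{\R^N\times\R^N}I_{\eta_i}[u]\,d\nu\le\int_\Omega\eta_i^p\big(g(v)-g(u)\big)w_u\,dx.\]
Now $I_\eta[u]$ is linear in $\eta^p$, and $w_u=0$ in $\Omega^c$. Hence $\sum_iI_{\eta_i}[u]=I_1[u]$, which is nonnegative by \eqref{flu}. Summing over $i$, we get
\[0\le\int_\Omega\big(g(v)-g(u)\big)(v^p-u^p)^+\,dx.\]
By strict monotonicity, $v\le u$.
\vskip2pt
\noindent
{\em Case \ref{i3}.} Let $\varphi=(v-\eps)^+\in\w$. In $\{u<M\}$, $g(u)$ is bounded from below. So, by Lemma \ref{app} and Fatou's lemma, \eqref{pic1} holds for this $\varphi$, and $\varphi\wedge u\in\w$. The function
\[\psi=\frac{(\varphi^p-u^p)^+}{\varphi^{p-1}}=\varphi-\frac{(\varphi\wedge u)^p}{\varphi^{p-1}}\]
is then admissible in Lemma \ref{tes}. By \eqref{pic1}, \eqref{dpi} and \eqref{tru},
\[\int_\Omega g(u)\varphi^{p-1}\psi\,dx\le\|\varphi\|^p-\|\varphi\wedge u\|^p\le\langle\fpl\varphi,\psi\rangle\le\int_\Omega f(v)\psi\,dx.\]
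Where $\psi>0$ we have $u<\varphi<v$, and we claim that $g(u)\varphi^{p-1}-f(v)\ge-C$ there. If $f(v)\le0$, then $f(v)\le g(v)\varphi^{p-1}\le g(u)\varphi^{p-1}$. If $f(v)>0$, then $g(u)\varphi^{p-1}\ge f(u)>0$. In the latter case $f(v)\le f(u)+C$: this is the assumption when $v\le1$, and it follows from $f(v)\le f(\cdot,1)v^{p-1}\le C$ when $v>1$. Since $0\le\psi\le M$, Fatou's lemma applies as $\eps\to0^+$ and gives
\[\int_\Omega\big(g(u)-g(v)\big)(v^p-u^p)^+\,dx\le0.\]
Again, $v\le u$.
\end{proof}

For the counterexamples we need a function that vanishes very slowly at the boundary. Set
\[\dd(x)={\rm dist}(x,\Omega^c),\qquad\kappa(x)=2\int_{\Omega^c}\frac{dy}{|x-y|^{N+ps}}.\]
Let $\Omega$ be a bounded $C^{1,1}$ domain. Then $\kappa$ is comparable to $\dd^{-ps}$. There is also $\rho>0$ such that, in $\{0<\dd<\rho\}$, we have $|\nabla\dd|=1$ and $\nabla^2\dd$ is bounded. We define
\[\theta=1-\big[(1-\dd/\rho)^+\big]^{p'},\]
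which is comparable to $\dd$. The treatment of the principal value below is standard, see \cite{KKL}.

\begin{lemma}\label{bar}
Let $0<\alpha\le s/2$ and $\phi=\theta^\alpha$. Then $\fpl\phi=V\phi^{p-1}$ weakly in $\Omega$, where
\[|V-\kappa|\le C\alpha^{p-1}\dd^{-ps}\]
and $C$ is independent of $\alpha$.
\end{lemma}
\begin{proof}
The integral over $\Omega^c$ contributes $\kappa\phi^{p-1}$. We show that, for $x\in\Omega$, the integrals
\[\int_{\Omega\setminus B_\eps(x)}\frac{j_p(D\phi)}{|x-y|^{N+ps}}\,dy\]
converge as $\eps\to0^+$, and are bounded by $C(\alpha\phi(x))^{p-1}\dd(x)^{-ps}$ uniformly in $\eps$. Since $\phi$ is bounded and locally Lipschitz in $\Omega$, the weak equation then follows by symmetrization and dominated convergence. Set
\[r_0=\tfrac12\big(\dd(x)\wedge(\rho-\dd(x))^+\big)\le r_1=\tfrac12\big(\dd(x)\wedge\tfrac\rho2\big).\]
We consider three regions:
\begin{itemize}[leftmargin=1cm]
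\item[$(a)$] Let $|x-y|<r_0$, so that $\dd(x)<\rho$. The number $G=|\nabla\phi(x)|$ is comparable to
\[\alpha\phi(x)\frac{(\rho-\dd(x))^{p'-1}}{\dd(x)},\]
and $|\nabla^2\phi|\le CG/r_0$ in $B_{r_0}(x)$. With $h=x-y$, write $D\phi=A+B$, where $A=\nabla\phi(x)\cdot h$ and $|B|\le CG|h|^2/r_0$. The term $j_p(A)$ is odd in $h$, so its integral over annuli vanishes. The difference $|j_p(A+B)-j_p(A)|$ is at most $C|A|^{p-2}|B|$ if $p<2$, and at most $C(|A|+|B|)^{p-2}|B|$ if $p\ge2$. For a unit vector $e$, the function $\sigma\mapsto|\sigma\cdot e|^{p-2}$ is integrable on the unit sphere. So this region contributes at most
\[CG^{p-1}r_0^{p-1-ps}\le C(\alpha\phi(x))^{p-1}\dd(x)^{-ps}.\]
\item[$(b)$] Let $r_0\le|x-y|<r_1$, which requires $\dd(x)>\rho/2$. Then $\dd(y)\ge\rho/4$, and $(\rho-\dd)^+\le3|x-y|$ at both points. Hence $|D\phi|^{p-1}\le C\alpha^{p-1}|x-y|^p$. This region contributes at most $C\alpha^{p-1}$, while $\phi(x)\ge c$.
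\item[$(c)$] Let $|x-y|\ge r_1$, and note that $r_1\ge c\,\dd(x)$. With $t=\theta(y)/\theta(x)$ we have
\[|D\phi|\le\alpha\phi(x)|\log t|(1\vee t)^\alpha\le C\alpha\phi(x)\big(t^s+t^{-1/p}\big).\]
Let $R\ge r_1$. In $B_R(x)$ we have $t\le CR/\dd(x)$. Since $\partial\Omega$ is Lipschitz, we also have $\int_{\Omega\cap B_R(x)}\dd^{-1/p'}\,dy\le CR^{N-1/p'}$. Therefore
\[\int_{\Omega\cap B_R(x)}\big(t^s+t^{-1/p}\big)^{p-1}\,dy\le CR^N\Big(\frac{R}{\dd(x)}\Big)^{s(p-1)}.\]
As $s(p-1)<ps$, summing over dyadic annuli gives the required bound.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{cex}
Let $\Omega$ be a bounded $C^{1,1}$ domain and $ps>1$. There exist reactions $f$, $\tilde f$ satisfying ${\bf H}_\infty$ such that:
\begin{enumroman}
\item for $f$, problem \eqref{dir} has a Dirichlet solution although $\lambda_1(a_0)>0$;
\item for $\tilde f$, problem \eqref{dir} has two distinct Dirichlet solutions.
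\end{enumroman}
\end{proposition}
\begin{proof}
We use Dyda's Hardy inequality \cite[Theorem 1.1]{D}: in a bounded Lipschitz domain, for $ps>1$, there is $c_1>0$ such that
\[\iint_{\Omega\times\Omega}|D\varphi|^p\,d\nu\ge2c_1\int_\Omega\frac{|\varphi|^p}{\dd^{ps}}\,dx\quad\text{for all $\varphi\in C_c^\infty(\Omega)$.}\]
By density it holds in $\T(\Omega)$. Adding the interactions with $\Omega^c$, we deduce that $\lambda_1(\kappa+c_1\dd^{-ps})>0$. By Lemma \ref{bar} we may fix $\alpha,\eps>0$ so small that
\[0<(1+\eps)V\le\kappa+c_1\dd^{-ps}.\]
With $\gamma=ps/\alpha$ we have $V\phi^\gamma\le C$. Set
\[g(x,t)=\frac{(1+\eps)V(x)}{1+\eps(t/\phi(x))^\gamma},\qquad f(x,t)=g(x,t)t^{p-1}.\]
Then $g$ is strictly decreasing in $t$ and $0<g\le Ct^{-\gamma}$, so ${\bf H}_\infty$ holds. Since $g(\phi)=V$, the function $\phi$ is a solution. It is a Dirichlet solution, because $(\phi-\delta)^+$ is Lipschitz with compact support in $\Omega$ for all $\delta>0$. On the other hand $a_0=(1+\eps)V$, so $\lambda_1(a_0)>0$.

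Now let $\tilde f$ be given by Lemma \ref{zer} with $u=\phi$. It satisfies ${\bf H}_\infty$, and it admits both $\phi$ and a different, minimal solution. The latter is a Dirichlet solution by Theorem \ref{main}.
\end{proof}

\noindent
{\bf Conclusion.} The positive part of Theorem \ref{inf} follows from Proposition \ref{dim} and Theorem \ref{main} \ref{m2}. The negative part is Proposition \ref{cex}.

\begin{remark}\label{ope}
Let $f$ be autonomous and $\Omega$ be any bounded open set. Then \eqref{bo} characterizes the existence of a Dirichlet solution for all $p$ and $s$. Indeed, if $a_0<\infty$ then case \ref{i3} of Theorem \ref{inf} applies. If $a_0=\infty$ then $\lambda_1(a_0)=-\infty$, and Lemma \ref{ain} and Theorem \ref{main} suffice. We have not settled uniqueness for autonomous reactions violating \ref{i3}, which are singular and oscillate near zero, when $ps\ge2$ or $\partial\Omega$ is not a continuous graph. Also, in unbounded sets we make no claim that the minimal solution is the only bounded one. For second order equations this is a delicate question, see \cite{BG,RT}.
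\end{remark}

\begin{thebibliography}{99}

\bibitem{AGW} R.\ Arora, J.\ Giacomoni, G.\ Warnault, Regularity results for a class of nonlinear fractional Laplacian and singular problems, {\em NoDEA Nonlinear Differential Equations Appl.} {\bf 28} (2021).

\bibitem{BG} H.\ Berestycki, C.\ Graham, The steady states of strong-KPP reactions in general domains, arXiv:2212.06611.

\bibitem{BMV} S.\ Biagi, D.\ Mugnai, E.\ Vecchi, A Brezis-Oswald approach for mixed local and nonlocal operators, {\em Commun. Contemp. Math.} {\bf 26} (2024).

\bibitem{BF} L.\ Brasco, G.\ Franzina, Convexity properties of Dirichlet integrals and Picone-type inequalities, {\em Kodai Math. J.} {\bf 37} (2014) 769--799.

\bibitem{BK} H.\ Brezis, S.\ Kamin, Sublinear elliptic equations in $\R^n$, {\em Manuscripta Math.} {\bf 74} (1992) 87--106.

\bibitem{BO} H.\ Brezis, L.\ Oswald, Remarks on sublinear elliptic equations, {\em Nonlinear Anal.} {\bf 10} (1986) 55--64.

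\bibitem{CD} A.\ Canino, M.\ Degiovanni, A variational approach to a class of singular semilinear elliptic equations, {\em J. Convex Anal.} {\bf 11} (2004) 147--162.

\bibitem{CMSS} A.\ Canino, L.\ Montoro, B.\ Sciunzi, M.\ Squassina, Nonlocal problems with singular nonlinearity, {\em Bull. Sci. Math.} {\bf 141} (2017) 223--250.

\bibitem{DKP} A.\ Di Castro, T.\ Kuusi, G.\ Palatucci, Local behavior of fractional $p$-minimizers, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 33} (2016) 1279--1299.

\bibitem{DPV} E.\ Di Nezza, G.\ Palatucci, E.\ Valdinoci, Hitchhiker's guide to the fractional Sobolev spaces, {\em Bull. Sci. Math.} {\bf 136} (2012) 521--573.

\bibitem{DS} J.I.\ D\'iaz, J.E.\ Sa\'a, Existence et unicit\'e de solutions positives pour certaines \'equations elliptiques quasilin\'eaires, {\em C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 305} (1987) 521--524.

\bibitem{DO} R.\ Durastanti, F.\ Oliva, Comparison principle for elliptic equations with mixed singular nonlinearities, arXiv:1912.08261.

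\bibitem{D} B.\ Dyda, A fractional order Hardy inequality, {\em Illinois J. Math.} {\bf 48} (2004) 575--588.

\bibitem{F} G.\ Franzina, Non-local torsion functions and embeddings, arXiv:1801.07469.

\bibitem{GM} N.\ Gigli, S.\ Mosconi, The abstract Lewy-Stampacchia inequality and applications, {\em J. Math. Pures Appl.} {\bf 104} (2015) 258--275.

\bibitem{Go} A.\ Gouasmia, Uniqueness results for mixed local and nonlocal equations with singular nonlinearities and source terms, arXiv:2411.01026.

\bibitem{Gr} P.\ Grisvard, {\em Elliptic problems in nonsmooth domains}, Pitman, Boston (1985).

\bibitem{IM} A.\ Iannizzotto, D.\ Mugnai, Optimal solvability for the fractional $p$-Laplacian with Dirichlet conditions, arXiv:2206.08685.

\bibitem{K} T.\ Klimsiak, Positive solutions for sublinear equations with compact positivity-improving resolvent, arXiv:2605.10570.

\bibitem{KKL} J.\ Korvenp\"a\"a, T.\ Kuusi, E.\ Lindgren, Equivalence of solutions to fractional $p$-Laplace type equations, {\em J. Math. Pures Appl.} {\bf 132} (2019) 1--26.

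\bibitem{M} S.\ Mosconi, A non-smooth Brezis-Oswald uniqueness result, arXiv:2212.07353.

\bibitem{MPV} D.\ Mugnai, A.\ Pinamonti, E.\ Vecchi, Towards a Brezis-Oswald-type result for fractional problems with Robin boundary conditions, {\em Calc. Var. Partial Differential Equations} {\bf 59} (2020).

\bibitem{PT} Y.\ Pinchover, K.\ Tintarev, Ground state alternative for $p$-Laplacian with potential term, {\em Calc. Var. Partial Differential Equations} {\bf 28} (2007) 179--201.

\bibitem{QWZ} C.\ Qiu, P.\ Wu, Y.\ Zhou, A rearrangement optimization problem for nonlocal $p$-Laplacian-type operators, arXiv:2611.38634.

\bibitem{RT} L.\ Rossi, O.\ Tough, Sharp dimension threshold for unique FKPP steady states and BBM recurrence, arXiv:2610.17121.

\end{thebibliography}

\end{document}
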